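# Ranking Statistical Experiments in Large Samples: The Linear-Blackwell Order and the Spectrum of a Decision Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many independent draws of one experiment are needed to replace $n$ draws of another, in any given finite decision problem and under every prior. With bounded likelihood ratios the answer is $rn+o(n)$. The rate $r$ is the supremum of a ratio of Rényi divergences over a set, the *spectrum* of the problem, that can be read off the payoff table. The result holds uniformly over every class of problems with a bounded number of actions, and it yields a complete, finite list of the large-sample orders that such classes induce. In large samples, the linear-Blackwell order is exactly the order for all decision problems without ties. Blackwell's $k$-action orders remain distinct until $k$ reaches the number of states, and then coincide. We give applications to single-crossing problems, moral hazard, screening, and teams.

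---

An experiment $F$ on a finite set of states $\Theta=\{1,\dots,m\}$ assigns a signal distribution $F_i$, with density $f_i$, to each state $i$. Blackwell (1951, 1953) ranks $F$ above $G$ if $F$ is at least as valuable in every decision problem. Few pairs pass this test, so economists have turned to weaker orders, each tied to a class of problems. The *linear-Blackwell (LB) order* of Chen (2025) is a leading example. It compares experiments in problems with two actions, and it is the exact criterion for single-agent moral hazard and for screening with ex post signals.

When experiments can be repeated, the natural question is quantitative: how many independent draws of $F$ does it take to replace $n$ draws of $G$? The answer is known at two extremes. If the problem and the prior are both fixed, it is governed by Chernoff information (Moscarini and Smith, 2002). If the replacement must work in all problems at once, it is governed by the full family of Rényi divergences (Mu et al., 2021; Farooq et al., 2024; Haapasalo, 2026). The orders used in applications lie in between, because they restrict the problems but leave the prior free. With three or more states, we know of no answer for the LB order, or even for a general single problem.

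This paper gives the answer for every finite decision problem, and for every class $\mathcal D$ of problems with a bounded number of actions. For a vector $\alpha$ whose coordinates sum to one, let
$$
R_\alpha(F)=\frac{1}{\max_i\alpha_i-1}\log\int\prod_i f_i^{\alpha_i}.
$$
Theorem 1 shows that the required number of draws is $rn+o(n)$, where
$$
r=\sup_{\alpha\in\Sigma(\mathcal D)}\frac{R_\alpha(G)}{R_\alpha(F)}.
$$
The replacement is exact. No payoff is lost under any prior, however lopsided.

The set $\Sigma(\mathcal D)$, which we call the *spectrum*, does not depend on the experiments. For a single problem it comes from two operations on the payoff table. *Deleting* a state treats it as impossible. *Contracting* a state treats it as overwhelmingly likely, so that only the actions optimal in that state survive. Suppose these operations lead to a problem in which information has value, but loses all value once any state with $\alpha_i>0$ is deleted or any state with $\alpha_i<0$ is contracted. Then, and only then, $\alpha$ belongs to the spectrum. Since only the signs of $\alpha$ matter, there are finitely many large-sample orders. Theorem 2 lists them all.

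### Economic Applications

We first consider decisions under uncertainty. For a single draw, Chen shows that the LB order ranks experiments in quasi-concave problems. In large samples it does much more. It is necessary and sufficient for dominance in all finite problems that have a unique optimal action in each state, whatever the number of actions (Theorem 3). The difference between the LB and Blackwell rates is therefore due to ties, and we show that it can be arbitrarily large. We also characterize large-sample dominance in single-crossing problems, without assuming monotone likelihood ratios or quasi-concavity (Theorem 4).

We then turn to contracts. Chen's moral hazard and screening models all have the same exchange rate between monitoring technologies, although their single-draw criteria differ. For teams that share a budget, further divergences matter, and we identify them.

### Related Literature

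The closest results concern the Blackwell order. Mu et al. (2021) treat two states by large deviations. Farooq et al. (2024) treat many states and finitely many signals, using the real-algebraic theory of Fritz (2021). Haapasalo (2026) allows general signals with bounded likelihood ratios. The divergences $R_\alpha$ come from these papers. We determine which of them a given problem requires, and our proof of Theorem 1 does not use their characterizations.

Comparison in $k$-action problems goes back to Blackwell (1951); see also Torgersen (1970) and Bertschinger and Rauh (2014). Lehmann (1988), Chen (2025), and Whitmeyer and Zhao (2026) study other restricted classes for a single draw. Asymptotic results are available for particular tasks. Bunth and Vrana (2021) characterize a relaxed comparison for tests between a composite and a simple hypothesis. Mishra, Nussbaum, and Wilde (2024) find the error exponent for naming a false state. Frick, Iijima, and Ishii (2023) find the rate of convergence to the first best in a fixed contracting environment. Li and Liu (2026) study sequential sampling, where only Kullback–Leibler divergences matter.

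We borrow the words deletion, contraction, and minor from matroid theory. The idea of exchanging draws one at a time is Lindeberg's.

## 1. Preliminaries

### 1.1. Statistical Experiments

Signal spaces are Polish. Throughout, the experiments being compared are *regular*: each $\log(f_i/f_j)$ is bounded, and $F_i\ne F_j$ for $i\ne j$. We write $F^n$ for $n$ conditionally independent draws, and $F\succeq_{\rm B}G$ if $G$ is a garbling of $F$.

For vectors, $x\odot y$ and $e^z$ are taken coordinatewise, and $|\cdot|$ is the Euclidean norm. The indicator of $S\subseteq\Theta$ is $\mathbf 1_S$, and $\mathbf 1=\mathbf 1_\Theta$. We call $\mathbf 1_i=\mathbf 1_{\{i\}}$ a *vertex*. Let
$$
\begin{aligned}
\Sigma_+&=\{\alpha:\ \alpha\cdot\mathbf 1=1,\ 0\le\alpha_i<1\text{ for all }i\},\\
\Sigma_-&=\{\alpha:\ \alpha\cdot\mathbf 1=1,\ \alpha_i>1\text{ for one }i,\ \alpha_j\le0\text{ for all }j\ne i\}.
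\end{aligned}
$$
For $\alpha\in\Sigma_+\cup\Sigma_-$, put $H_\alpha(F)=\int\prod_if_i^{\alpha_i}$ and $R_\alpha(F)=\log H_\alpha(F)/(\max_i\alpha_i-1)$. Then $R_\alpha(F^n)=nR_\alpha(F)$. If $\alpha$ has two nonzero coordinates, $R_\alpha$ is an ordinary Rényi divergence.

**Lemma 1.**

1. *$R_\alpha(F)$ is bounded above and away from zero, uniformly in $\alpha$.*
2. *For each $\epsilon>0$ there are regular experiments $F^+\succeq_{\rm B}F\succeq_{\rm B}F^-$, with $F^\pm$ having finitely many signals, such that $|R_\alpha(F^\pm)-R_\alpha(F)|\le\epsilon$ for all $\alpha$.*

### 1.2. Decision Problems and Orders

We identify an action with its vector of statewise payoffs. A *problem* is then a nonempty finite set $U\subset\mathbb R^m$, with value function $V_U(x)=\max_{u\in U}u\cdot x$ on $\mathbb R^m_{++}$. For a function $V$ that is homogeneous of degree one, define
$$
T_FV(x)=\int V(x\odot f),\qquad f=(f_1,\dots,f_m).
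$$
When $x$ is a prior, $T_FV_U(x)$ is the ex ante payoff from $F$. The operators $T_F$ and $T_G$ commute and fix linear functions, and $T_{F^n}=T_F^n$. By Jensen's inequality, $T_FV_U\ge V_U$.

A *class* $\mathcal D$ is any set of problems with a common bound $k$ on the number of actions. A single problem is a class. We write $F\succeq_{\mathcal D}G$ if $T_FV_U\ge T_GV_U$ for all $U\in\mathcal D$. By a standard separation argument, this means that in each of these problems, every strategy under $G$ is weakly outperformed in all states by some strategy under $F$. Blackwell dominance implies $\succeq_{\mathcal D}$. The class $\mathcal D_k$ of all problems with at most $k$ actions gives Blackwell's $k$-action order, and $\mathcal D_2$ gives the LB order (Chen, 2025, Lemma 2).

**Definition 1.** Let $N_{\mathcal D}(n)$ be the least $N$ with $F^N\succeq_{\mathcal D}G^n$. We say that $F$ *asymptotically dominates* $G$ in $\mathcal D$ if $\limsup_nN_{\mathcal D}(n)/n\le1$.

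## 2. The Spectrum

### 2.1. Definition

A problem $U$ is *trivial* if one action is optimal in every state. Equivalently, $V_U$ is linear. There are two ways to remove a state $i$.

- The *deletion* $U\setminus i$ sets the $i$th coordinate of every action to zero.
- The *contraction* $U/i$ discards the actions that are not optimal in state $i$ and then deletes $i$.

Up to a linear term, their value functions are the limits of $V_U$ as the weight on state $i$ tends to zero and to infinity. So these value functions depend only on $V_U$, and both operations are instances of the following notion.

**Definition 2.** A problem $W$ is a *minor* of $\mathcal D$ if there are $U_l\in\mathcal D$, $\omega_l\in\mathbb R^m_{++}$, and $c_l\in\mathbb R^m$ such that
$$
V_{U_l}(\omega_l\odot x)-c_l\cdot x\ \longrightarrow\ V_W(x)\qquad\text{for all }x\in\mathbb R^m_{++}.
$$

The functions are convex, so the convergence is locally uniform. A diagonal argument shows that a minor of a minor is a minor. An action is *redundant* if it is not uniquely optimal at any $x\in\mathbb R^m_{++}$. Discarding redundant actions does not change the value function.

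**Proposition 1.**

1. *In Definition 2, each nonredundant action of $W$ is the limit of $\omega_l\odot u_l-c_l$ for some $u_l\in U_l$. In particular, $W$ has at most $k$ nonredundant actions.*
2. *The minors of a single problem $U$ are the problems obtained from $U$ by deletions and contractions, up to reweighting the states, adding a common vector to all actions, and redundant actions.*

A *pattern* is a pair $(I,J)$ of disjoint sets of states with $I\neq\emptyset$. The pattern of a vector consists of the set where it is positive and the set where it is negative. A problem $W$ *witnesses* $(I,J)$ if $W$ is nontrivial, $W\setminus i$ is trivial for each $i\in I$, and $W/j$ is trivial for each $j\in J$.

**Definition 3.** A pattern is *critical* for $\mathcal D$ if some minor of $\mathcal D$ witnesses it. The *spectrum* $\Sigma(\mathcal D)$ is the set of nonvertex vectors $\alpha$ with $\alpha\cdot\mathbf 1=1$ whose pattern is critical.

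By Proposition 1, finding the spectrum of a single problem is a finite computation. Two examples are basic.

- *Exclusion on $I$*, with $|I|\ge2$, is the problem $\{-\mathbf 1_i:i\in I\}$ of naming a false state in $I$. It witnesses $(I,\emptyset)$.
- *Detection of $i$ against $J$*, with $J\ne\emptyset$, is the problem $\{0,\mathbf 1_i-\mathbf 1_J\}$. It witnesses $(\{i\},J)$.

We call patterns of these two kinds *admissible*. They are the patterns of $\Sigma_+$ and $\Sigma_-$. The next lemma shows that $\Sigma(\mathcal D)\subseteq\Sigma_+\cup\Sigma_-$. A *conflict set* is a minimal set of states with no common optimal action. Every nontrivial problem has one, and it contains at least two states.

**Lemma 2.** *Let $W$ witness $(I,J)$. For $i\in I$, let $w^i$ be the best action in state $i$ among those that are optimal in all other states.*

1. *The action $w^i$ exists and is not optimal in state $i$. Every conflict set contains $I$.*
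2. *If $J\ne\emptyset$, then $I$ is a singleton $\{i\}$, and every $w\in W$ with $w_i>w^i_i$ has $w_j<w^i_j$ for all $j\in J$.*

*Proof.* Part 1 holds because $W\setminus i$ is trivial and $W$ is not. For part 2, fix $j\in J$. Since $W/j$ is trivial, one of the actions optimal in state $j$, say $\bar w$, dominates all of them coordinatewise. For each $i\in I$ it dominates $w^i$, so it equals $w^i$. The actions $w^i$ are distinct, so $|I|=1$. An action with $w_i>w^i_i$ is not dominated by $\bar w$, so it is not optimal in state $j$. ∎

### 2.2. Characterization via Rényi Divergences

Define the *exchange rate*
$$
r_{\mathcal D}(F,G)=\sup_{\alpha\in\Sigma(\mathcal D)}\frac{R_\alpha(G)}{R_\alpha(F)},
$$
with $\sup\emptyset=0$. It is finite by Lemma 1. The following is our main result.

**Theorem 1.** *Let $\mathcal D$ be a class, let $F$ and $G$ be regular experiments, and put $r=r_{\mathcal D}(F,G)$. Then $N_{\mathcal D}(n)\ge rn$ for every $n$, and*
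$$
\lim_{n\to\infty}\frac{N_{\mathcal D}(n)}{n}=r.
$$
*In particular, $F$ asymptotically dominates $G$ in $\mathcal D$ if and only if $R_\alpha(F)\ge R_\alpha(G)$ for all $\alpha\in\Sigma(\mathcal D)$. If $r<1$, then $F^n\succeq_{\mathcal D}G^n$ for all large $n$. If $r>1$, this holds for no $n\ge1$.*

The lower bound holds because each $H_\alpha$ with $\alpha$ in the spectrum is an average, over priors, of gains or losses in a minor, or a limit of such averages.

The upper bound is harder, because the prior may be exponentially lopsided in a way that depends on $n$. The payoff then combines gains from rare signals that overturn the prior with losses from rare signals that mislead, and the net effect of changing the experiment has no evident sign. We therefore move from $G^n$ to $F^N$ one step at a time. Each step either *swaps* a draw of $G$ for a draw of $F$ or *adds* a draw of $F$.

One number controls the effect of both kinds of step: the largest kink of the value function that the current sample can reach, weighted by the probability of reaching it. The Rényi inequalities imply that this number has no local maximum along the path, except near a bounded number of places. We cross those places by adding draws, which can only help. The gain collected there outweighs everything the swaps can lose.

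### 2.3. Classification of Large-Sample Orders

**Theorem 2.**

1. *Asymptotic dominance in $\mathcal D$ implies asymptotic dominance in $\mathcal D'$ if and only if $\Sigma(\mathcal D')\subseteq\Sigma(\mathcal D)$.*
2. *A set of admissible patterns is the set of admissible critical patterns of some class if and only if both of the following hold:*
   - *(a) with $(I,J)$, it contains every admissible $(I',J')$ such that $I'\subseteq I$ and $J'\subseteq J$;*
   - *(b) for each $i\ne j$, it contains all or none of $(\{i,j\},\emptyset)$, $(\{i\},\{j\})$, and $(\{j\},\{i\})$.*

   *The corresponding exclusion and detection problems form such a class.*

Thus every class is asymptotically equivalent to a finite list of exclusion and detection problems. With two states there is one nontrivial large-sample order. With three states there are twenty-five.

### 2.4. Comparison with Blackwell Order

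For $k\ge2$, let $\Sigma_k$ consist of $\Sigma_-$ together with the vectors in $\Sigma_+$ that have at most $k$ nonzero coordinates.

**Proposition 2.** *We have $\Sigma(\mathcal D_k)=\Sigma_k$. Hence the $k$-action orders for $k=2,\dots,m$ are asymptotically distinct, and those for $k\ge m$ have the same exchange rate.*

*Proof.* Detection uses two actions and exclusion on $I$ uses $|I|$, so $\Sigma_k\subseteq\Sigma(\mathcal D_k)$. Conversely, by Proposition 1 we may take a witness of a critical pattern $(I,\emptyset)$ to have at most $k$ actions. By Lemma 2 it has at least $|I|$. ∎

For the Blackwell order itself, the exchange rate is the supremum of $R_\alpha(G)/R_\alpha(F)$ over $\Sigma_+\cup\Sigma_-$ (Haapasalo, 2026, building on Farooq et al., 2024). This set is $\Sigma_m$. So problems with $m$ actions already determine the Blackwell rate.

The LB rate can be far smaller, as the following perturbation of an example of Bertschinger and Rauh (2014) shows.

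**Example 1.** Let $m=3$. The signal of $G$ names the true state with probability $\delta\in(0,1/3)$ and each false state with probability $(1-\delta)/2$. The signal of $F$ is blank with probability $1/4$, and otherwise consists of $n_0$ draws of $G$.

For large $n_0$, $F$ dominates $G$ in the LB order. Indeed, with two actions, a nonconstant pure strategy under $G$ takes one of them after exactly one signal, and so with statewise probabilities $z_i\in[\delta,1/2]$. Under $F$, take the other action after a blank, and otherwise generate the probabilities $4z_i/3\in(0,1)$. This is possible for large $n_0$, as shown in the proof of Lemma 3.

At $\alpha=(\frac13,\frac13,\frac13)$, however, $H_\alpha(F)\ge1/4$ and $H_\alpha(G)\le3\delta^{1/3}$. So the exchange rate for naming a false state tends to infinity as $\delta\to0$.

## 3. Decisions Under Uncertainty

### 3.1. Problems Without Ties

A problem is *tie-free* if each state has a unique optimal action. Almost every payoff table has this property. A tie-free problem partitions the states into *cells* according to their optimal action.

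**Proposition 3.** *The spectrum of a tie-free problem consists of*

- *the vectors in $\Sigma_+$ supported on two states from different cells, and*
- *the vectors in $\Sigma_-$ whose negative coordinates lie in a single cell that does not contain the positive coordinate.*

*Proof.* Contracting a state that has not been deleted leaves one action. So by Proposition 1, the nontrivial minors arise by keeping a set $S$ of states that meets at least two cells and deleting the rest. In such a minor, contracting $j$ gives a trivial problem exactly when $j\in S$. Deleting $i$ gives a trivial problem exactly when $S\setminus\{i\}$ lies in one cell. If two states have the latter property, then $S$ consists of those two states. ∎

The sizes of the payoffs thus have no effect on the exchange rate. If different states call for different actions, only the ordinary Rényi divergences between pairs of states matter.

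Chen's *weak LB (wLB) order* is generated by the problems $\{0,b\}$ in which $b$ has at most one positive coordinate (Chen, 2025, Supplement, Proposition 14).

**Theorem 3.** *The following statements are equivalent:*

1. *$F$ asymptotically dominates $G$ in the LB order;*
2. *$F$ asymptotically dominates $G$ in the wLB order;*
3. *$F$ asymptotically dominates $G$ in each tie-free problem;*
4. *$R_\alpha(F)\ge R_\alpha(G)$ for all $\alpha\in\Sigma_2$.*

*Moreover, the LB rate, the wLB rate, and the largest rate among tie-free problems all equal*
$$
r_{\rm LB}(F,G)=\sup_{\alpha\in\Sigma_2}\frac{R_\alpha(G)}{R_\alpha(F)}.
$$

*Proof.* By Propositions 2 and 3, all the spectra involved lie in $\Sigma_2$. The $m$ problems of detecting one state against all others are tie-free and belong to the wLB class. By Proposition 3, their spectra cover $\Sigma_2$. Now apply Theorem 1. ∎

If $F$ dominates $G$ in the LB order, then $r_{\rm LB}\le1$. So in each tie-free problem, $n+o(n)$ draws of $F$ are as good as $n$ draws of $G$ under every prior. The $o(n)$ term must depend on the problem, because the exclusion problem of Example 1 is a limit of tie-free problems.

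### 3.2. Single-Crossing Problems

A problem is *single-crossing* (Milgrom and Shannon, 1994) if its actions can be ordered so that $\operatorname{sgn}(u'_i-u_i)$ is nondecreasing in $i$ whenever $u'$ is above $u$. Chen's *monotone-posterior-expectation (MPE) order* extends the order of Lehmann (1988). It is generated by the problems $\{0,b\}$ in which $b$ is nonpositive up to some state and nonnegative thereafter (Chen, 2025, Supplement, Lemma 3).

Let $\Sigma_{\rm mon}$ be $\Sigma_2$ with the vectors removed that have negative coordinates on both sides of the positive one.

**Theorem 4.** *The following statements are equivalent:*

1. *$F$ asymptotically dominates $G$ in the MPE order;*
2. *$F$ asymptotically dominates $G$ in each single-crossing problem;*
3. *$R_\alpha(F)\ge R_\alpha(G)$ for all $\alpha\in\Sigma_{\rm mon}$.*

*Proof.* After deletions and contractions in a single-crossing problem, the difference of any two actions has monotone signs along the remaining states. If such a problem witnessed $(I,\emptyset)$ with $i<j<j'$ in $I$, then $w^i-w^j$ from Lemma 2 would have signs $(-,+,0)$ at these states. If it witnessed $(\{i\},J)$ with $J$ on both sides of $i$, Lemma 2 would give a difference with signs $(-,+,-)$. Both are impossible, so the spectrum lies in $\Sigma_{\rm mon}$.

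The spectrum of the MPE class also lies in $\Sigma_{\rm mon}$. By Proposition 1, its minors have at most two nonredundant actions, and their difference cannot have signs $(-,+,-)$.

Finally, the problems $\{0,b\}$ with $b=(-1,\dots,-1,1,\dots,1)$ belong to both families. By Proposition 3, their spectra cover $\Sigma_{\rm mon}$. Now apply Theorem 1. ∎

## 4. Moral Hazard and Screening

### 4.1. One Agent

Chen studies two principal–agent models with bounded payments and additively separable utility. In the first, the state is a hidden action, over which the agent may randomize. In the second, the agent has a private belief about the state and the principal observes an ex post signal.

In both models, the principal weakly prefers $F$ to $G$ in every environment if and only if $F$ dominates $G$ in the LB order (Chen, 2025, Theorems 2 and 3). If the agent must choose a pure action in the first model, or knows the state in the second, the criterion becomes the wLB order (Supplement, Propositions 16 and 17). Suppose the state is realized once and the principal then observes many draws. Theorems 1 and 3 give the following.

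**Corollary 1.** *In each of these four models, the least $N$ such that the principal weakly prefers $F^N$ to $G^n$ in every environment is $r_{\rm LB}(F,G)\,n+o(n)$.*

Mixed actions and imperfectly informed agents therefore have no first-order effect on the relative value of two monitoring technologies.

### 4.2. Teams

Whitmeyer and Zhao (2026) consider $d\ge2$ risk-neutral agents who are paid from a capped budget. The states are a target action profile, labeled $0$, and disjoint nonempty sets $D_1,\dots,D_d$ of unilateral deviations. Their Theorem 4.1 shows that $F$ implements the target at weakly lower cost than $G$, for all effort costs, if and only if $F\succeq_{\mathcal T}G$. Here $\mathcal T$ is the class of problems
$$
\{0,\ a_1\mathbf 1_0-b_1,\ \dots,\ a_d\mathbf 1_0-b_d\},
$$
where each $a_\iota\ge0$ is a number and each $b_\iota\ge0$ is a vector supported on $D_\iota$.

**Proposition 4.** *The spectrum of $\mathcal T$ consists of*

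- *the vectors in $\Sigma_+$ whose support contains at most one state from each $D_\iota$, and*
- *the vectors in $\Sigma_-$ whose negative coordinates lie in $\{0\}\cup D_\iota$ for some $D_\iota$ that does not contain the positive coordinate.*

*Proof.* The difference of two actions has its negative coordinates in some $\{0\}\cup D_\iota$ and has no positive coordinate in that $D_\iota$. By Proposition 1, the same holds for nonredundant actions of minors. Lemma 2 then rules out all other vectors.

Conversely, let each $a_\iota=1$ and let each $b_\iota$ be the indicator of one deviation. Up to adding $\mathbf 1_0$, this is exclusion on the target and the chosen deviations. Detection of $0$ against $D_\iota$ belongs to $\mathcal T$. Finally, let $j$ be a deviation outside $D_\iota$. Subtract the last action from all actions of $\{0,\ t\mathbf 1_0-\mathbf 1_{D_\iota},\ (t+1)\mathbf 1_0-\mathbf 1_j\}$ and let $t\to\infty$. The resulting minor is detection of $j$ against $\{0\}\cup D_\iota$. ∎

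A shared budget thus creates ties that affect the exchange rate. By Example 1, a technology that dominates in the LB order may need arbitrarily many times more data to monitor two agents.

## 5. Concluding Remarks

The analysis has three limitations. It assumes bounded likelihood ratios, which excludes Gaussian signals. When the exchange rate equals one, it does not decide whether the $o(n)$ extra draws are needed. Finally, one step of the proof uses compactness, so we obtain no explicit sample size.

## Appendix A: Proofs of Results in Sections 1 and 2.1

### A.1. Proof of Lemma 1

Let $\alpha_i$ be the largest coordinate of $\alpha$, let $\ell=f/f_1$, and let $\mathbb E_i$ denote expectation in state $i$. Then
$$
H_\alpha(F)=\mathbb E_i\exp\big((\alpha-\mathbf 1_i)\cdot\log\ell\big),\qquad \|\alpha-\mathbf 1_i\|_1=2|\alpha_i-1|. \tag{1}
$$
This gives the upper bound. On $\Sigma_-$, Jensen's inequality gives $R_\alpha(F)\ge\min_{j\ne i}\mathrm{KL}(F_i\|F_j)$. On $\Sigma_+$, let $\alpha_j\ge(1-\alpha_i)/m$ be the second largest coordinate. The inequality of arithmetic and geometric means gives $H_\alpha(F)\le1-2\alpha_j(1-\int\sqrt{f_if_j})$. Hence $R_\alpha(F)\ge\frac2m(1-\int\sqrt{f_if_j})>0$.

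For part 2, partition the range of $\ell$ into finitely many boxes whose sides have logarithmic length at most $\epsilon/2$. Let $F^-$ report the box. Its likelihood-ratio vector is a conditional mean of $\ell$, so it lies in the closure of that box.

To construct $F^+$, append to the signal in state 1 a random corner $\ell'$ of its box, with conditional mean $\ell$. In state $i$, give the pair the density $\ell'_i$ relative to its law in state 1. The original signal then has law $F_i$, and $\ell'$ is a sufficient statistic with likelihood-ratio vector $\ell'$. Let $F^+$ report $\ell'$.

In both cases the old and new log likelihood ratios are coupled within $\epsilon/2$ in every state. So (1) gives $|R_\alpha(F^\pm)-R_\alpha(F)|\le\epsilon$. For small $\epsilon$, part 1 shows that $F^\pm$ distinguish all states. ∎

### A.2. Proof of Proposition 1

A nonredundant action of $W$ is the gradient of $V_W$ at some $x$. If $u_l$ is optimal at $\omega_l\odot x$, then $\omega_l\odot u_l-c_l$ is a subgradient at $x$ of the $l$th approximating function. These subgradients converge to the gradient (Rockafellar, 1970, Theorem 24.5). This proves part 1.

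For part 2, call a state *live* if some action has a nonzero payoff there. We use induction on the number of live states; the case of none is clear. Let $\mu_l$ be the largest coordinate of $\omega_l$ among live states. Pass to a subsequence along which $\mu_l$ converges in $[0,\infty]$ and $\omega_l/\mu_l\to\bar\omega$ on the live states.

If $\mu_l\to\mu<\infty$, then $V_W(x)$ equals $V_U(\mu\bar\omega\odot x)$ up to a linear function. So $W$ is obtained by deleting the states of zero weight and reweighting the rest.

If $\mu_l\to\infty$, divide the convergence in Definition 2 by $\mu_l$. It follows that $V_U(\bar\omega\odot x)$ is linear, so the live states with $\bar\omega_i>0$ have a common optimal action. For each $x$ and all large $l$, only actions optimal in all these states can be optimal at $\omega_l\odot x$. Hence $W$ is a minor of the problem obtained by contracting these states, which has fewer live states. ∎

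## Appendix B: Proof of Theorem 1

We first prove the lower bound and reduce the upper bound to a statement about finite experiments. We then establish two lemmas on kinks of value functions and use them to construct the path from $G^n$ to $F^N$.

### B.1. The Lower Bound

Suppose $F\succeq_{\mathcal D}G$. Using only the boundedness of likelihood ratios, we show that $R_\alpha(F)\ge R_\alpha(G)$ on $\Sigma(\mathcal D)$. Applied to $F^N$ and $G^n$, this gives $N\ge rn$.

The operators commute with reweighting and fix linear functions. By bounded likelihood ratios, they also respect locally uniform limits. Hence $T_FV_W\ge T_GV_W$ for every minor $W$.

Let $\psi\ge0$ be continuous and homogeneous of degree one, and let it depend only on the coordinates in $S$. Let $\beta$ be supported on $S$ with $\beta\cdot\mathbf 1=1$. Fix $i\in S$ and put $Y=\{y\in\mathbb R^S:y_i=0\}$. The function $\psi(e^y)e^{-\beta\cdot y}$ is unchanged when a multiple of $\mathbf 1$ is added to $y$. So Tonelli's theorem and a translation give
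$$
\int_YT_F\psi(e^y)\,e^{-\beta\cdot y}\,dy=H_\beta(F)\int_Y\psi(e^y)\,e^{-\beta\cdot y}\,dy. \tag{2}
$$
For two states, such mixture formulas are classical (Liese and Vajda, 2006). Now let the minor $W$ witness the pattern $(I,J)$ of $\alpha$.

*Case 1: $J=\emptyset$.* Let $S\supseteq I$ be a conflict set, and delete all other states from $W$. Put $\psi(x)=\sum_{i\in S}x_i\max_{w\in W}w_i-V_W(x)$. Then $T_F\psi\le T_G\psi$. By the definition of a conflict set, $0<\psi(x)\le C\min_{i\in S}x_i$ for some $C$. So the last integral in (2) is positive and finite whenever $\beta$ is strictly positive on $S$. This gives $H_\beta(F)\le H_\beta(G)$. Letting $\beta\to\alpha$ yields $R_\alpha(F)\ge R_\alpha(G)$.

*Case 2: $J\ne\emptyset$.* Here $I=\{i\}$. Delete all states outside $S=\{i\}\cup J$, and put $\psi(x)=V_W(x)-\sum_{j\in S}w^i_jx_j$. Then $T_F\psi\ge T_G\psi$. By Lemma 2, $\psi$ is not identically zero, $0\le\psi(x)\le Cx_i$, and $\psi(x)=0$ unless $x_j\le Cx_i$ for all $j\in J$. So the last integral in (2) is positive and finite for $\beta=\alpha$. This gives $H_\alpha(F)\ge H_\alpha(G)$, as required.

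### B.2. Reduction of the Upper Bound

**Proposition 5.** *Let $F$ and $G$ have finitely many signals, and let $r=r_{\mathcal D}(F,G)<1$. Fix $\epsilon\in(0,\frac12]$ and put $N=\lceil(1+\epsilon)n\rceil$. Then $F^N\succeq_{\mathcal D}G^n$ for all large $n$.*

This implies the upper bound. Given any regular $F$ and $G$, take positive integers with $p/q>r_{\mathcal D}(F,G)$. By Lemma 1 there are finite experiments $F^-\preceq_{\rm B}F$ and $G^+\succeq_{\rm B}G$ with $r_{\mathcal D}(F^-,G^+)<p/q$. Proposition 5 applies to $(F^-)^p$ and $(G^+)^q$. For large $n$ it gives
$$
N_{\mathcal D}(n)\le p\big\lceil(1+\epsilon)\lceil n/q\rceil\big\rceil.
$$
Since $\epsilon$ and $p/q$ are arbitrary, the upper bound follows.

The rest of this appendix proves Proposition 5. Let $B$ bound the absolute log likelihood ratios of both experiments.

### B.3. Kinks and the Value of Information

For $U\in\mathcal D$, write $V=V_U$ and define the *kink* at $z\in\mathbb R^m$ by
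$$
K(z)=\max\big\{\|(u-u')\odot e^z\|_1:\ u,u'\in U\text{ are both optimal at }e^z\big\}.
$$
The function $K$ is upper semicontinuous, and $K(z+t\mathbf 1)=e^tK(z)$.

**Lemma 3.**

1. *Let $u$ be optimal at $e^z$ and $u'$ at $e^{z'}$, with $\|z-z'\|_\infty\le\lambda$. Then $\|(u-u')\odot e^z\|_1\le ke^\lambda\max K$, where the maximum is over the coordinate box spanned by $z$ and $z'$.*
2. *We have $T_GV(e^z)-V(e^z)\le ke^{2B}\max\{K(z'):\|z'-z\|_\infty\le B\}$.*
3. *There is $C_0$, depending only on $F$, such that if $\lambda\ge1$, $\|z'-z\|_\infty\le\lambda$, and $n'\ge C_0\lambda$, then*
$$
T_F^{n'}V(e^{z'})-V(e^{z'})\ge e^{-\lambda}K(z)/8.
$$

*Proof.* The sets on which the various actions are optimal form a finite closed cover of the segment from $e^z$ to $e^{z'}$. By connectedness, there is a chain of at most $k$ actions from $u$ to $u'$ in which consecutive actions are both optimal at some point of the segment. The triangle inequality gives part 1.

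For part 2, let $\ell$ be the likelihood-ratio vector of $G$ relative to state 1. Let $u$ be optimal at $e^z$ and $u'$ at $e^z\odot\ell$. Since $\mathbb E_1\ell=\mathbf 1$, the left side equals $\mathbb E_1[(u'-u)\cdot(e^z\odot\ell)]$. Now apply part 1.

For part 3, put $x=e^z$, $x'=e^{z'}$, and $\theta=e^{-\lambda}/4$. Let $u,u'$ attain $K(z)$, and put $\xi_i=\frac12\operatorname{sgn}(u_i-u'_i)$. Split $x'$ into
$$
x^\pm=\theta x\odot(\mathbf 1\pm\xi),\qquad x^0=x'-2\theta x.
$$
Let $M$ be the three-signal experiment with probabilities $x^+_i/x'_i$, $x^-_i/x'_i$, and $x^0_i/x'_i$ in state $i$. All of these are at least $e^{-2\lambda}/8$. Sublinearity gives $V(x')\le2\theta V(x)+V(x^0)$. Therefore
$$
T_MV(x')-V(x')\ge u\cdot x^++u'\cdot x^--2\theta V(x)=\theta K(z)/2.
$$

It remains to show that $F^{n'}\succeq_{\rm B}M$. We use the argument of Farooq et al. (2024, Lemma 12). Let $A_{ij}$ be the probability that the maximum likelihood estimate from $F^{n'}$ is $j$ in state $i$. Then $A$, and hence $A^{-1}$, converges to the identity exponentially fast in $n'$. View $M$ as a row-stochastic matrix. The rows of $A^{-1}M$ sum to one, and its entries are nonnegative once $n'\ge C_0\lambda$ for a suitable $C_0$. So $M=A(A^{-1}M)$ is a garbling of $F^{n'}$. ∎

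### B.4. Locally Largest Kinks

Let $\mathbb H=\{\nu:\nu\cdot\mathbf 1\ge0\}$, and let $\mathcal S$ be the set of unit vectors in $\mathbb H$ whose pattern is critical. Shrinking a critical pattern keeps it critical, so $\mathcal S$ is compact. Call distinct states $i$ and $j$ *linked* if $(\{i,j\},\emptyset)$ is critical. Let
$$
\Gamma_i(U)=\{\log|u_i-u'_i|:\ u,u'\in U,\ u_i\ne u'_i\}.
$$

The next lemma says that when a kink is the largest one on a large ball, the normal to the ball is close to $\mathcal S$.

**Lemma 4.** *For each $\delta>0$ there is $\rho_0$ with the following property. Let $U\in\mathcal D$, let $\rho\ge\rho_0$, and let $\nu\in\mathbb H$ be a unit vector. Suppose that $K(z)>0$, and that $K\le K(z)$ on the ball with center $z-\rho\nu$ and radius $\rho$. Then there is $\nu'\in\mathcal S$ such that:*

1. *$|\nu-\nu'|<\delta$;*
2. *for each $i$ with $\nu'_i>0$, there are a state $j$ linked to $i$, $g\in\Gamma_i(U)$, and $g'\in\Gamma_j(U)$ with $|z_i+g-z_j-g'|\le\rho_0$.*

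*Proof.* Suppose not, and take a counterexample $(U_l,z_l,\nu_l,\rho_l)$ for each $\rho_0=l$. We pass to subsequences freely. Let $\nu_l\to\nu'$. We show that $\nu'$ satisfies the conclusion for large $l$.

**Step 1: a limit problem.** Multiply the actions of $U_l$ coordinatewise by $e^{z_l}$. Then subtract from all of them an action that is optimal at $\mathbf 1$. Label the results $u^1_l=0,u_l^2,\dots,u^k_l$, allowing repetitions, and let $K_l$ be the kink function of this problem. The inequality $|y+\rho_l\nu_l|\le\rho_l$ is equivalent to $|y|^2+2\rho_l\,\nu_l\cdot y\le0$. Hence
$$
K_l\le K_l(0)\ \text{ on each compact subset of }\{y:\nu'\cdot y<0\},\text{ for large }l. \tag{3}
$$

For each label $a$, consider the distance from $0$ to $\{y:u^a_l\text{ is optimal at }e^y\}$, taken to be infinite if the set is empty. We may assume that it either stays bounded or tends to infinity. Call $a$ *active* in the first case. Let $M_l$ be the largest value of $\|u^a_l\|_1$ among active labels, so that $0<K_l(0)\le2M_l$. We may assume that $u^a_l/M_l$ converges for each active $a$. Let $W$ be the set of limits.

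On any compact set of $y$, only active labels are optimal for large $l$. So $W$ is a minor of $\mathcal D$. Each action of $W$ is optimal at some strictly positive vector, and $W$ contains both $0$ and an action of norm one. In a trivial problem only one action is optimal at strictly positive vectors. So $W$ is nontrivial.

**Step 2: $W$ witnesses the pattern of $\nu'$.** Fix $i$ with $\nu'_i\ne0$. Put $W'=W\setminus i$ and $\sigma=-1$ if $\nu'_i>0$. Put $W'=W/i$ and $\sigma=1$ if $\nu'_i<0$.

Suppose $W'$ is nontrivial. Then it has distinct actions $w$ and $w'$ that are uniquely optimal at some points $e^y$ and $e^{y'}$. Choose $\lambda$ with $y,y'\in[-\lambda,\lambda]^m$. For large $t$, every action of $W$ that is optimal at $\exp(y+\sigma t\mathbf 1_i)$ agrees with $w$ outside coordinate $i$. The same holds for $y'$ and $w'$.

Let $Q_t=[-\lambda,\lambda]^m+\sigma t\mathbf 1_i$ and $\theta=|\nu'_i|/(2\sqrt m)$. For large $t$, the box $Q_t+\theta t\mathbf 1$ lies in the half-space in (3). Fix such a $t$. By (3) and homogeneity, $K_l\le2M_le^{-\theta t}$ on $Q_t$ for large $l$.

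Apply part 1 of Lemma 3 to actions of the $l$th problem that are optimal at the two shifted points. Divide by $M_l$ and let $l\to\infty$ along a subsequence on which their labels are fixed. The limits are optimal in $W$ at these points, so
$$
\|w-w'\|_1\le2ke^{3\lambda}e^{-\theta t}.
$$
This is false for large $t$. Hence $W'$ is trivial, and $\nu'\in\mathcal S$.

**Step 3: a linked state.** Let $\nu'_i>0$, and let $S$ be a conflict set of $W$. By Lemma 2, $S$ contains $i$. Take another $j\in S$. Deleting all states outside $S$ gives a witness of $(\{i,j\},\emptyset)$, so $i$ and $j$ are linked.

Since $S$ is minimal, neither coordinate $i$ nor coordinate $j$ is constant on $W$. So there are $g_l\in\Gamma_i(U_l)$ and $g'_l\in\Gamma_j(U_l)$ such that both $z_{l,i}+g_l$ and $z_{l,j}+g'_l$ equal $\log M_l+O(1)$. Their difference is at most $l$ in absolute value for large $l$. This is the desired contradiction. ∎

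### B.5. Proof of Proposition 5

**Rate functions.** For a distribution $P$ on the signals of $F$, define
$$
v_F(P)=\big(-\mathrm{KL}(P\|F_i)\big)_{i\in\Theta},\qquad h_F(\nu)=\max_P\ \nu\cdot v_F(P).
$$
Define $v_G(Q)$ and $h_G$ likewise. Let $L$ bound $|v_F|$ and $|v_G|$, so that $h_F$ and $h_G$ are $L$-Lipschitz. The Gibbs variational formula gives $h_F(\alpha)=\log H_\alpha(F)$ when $\alpha\cdot\mathbf 1=1$. We claim that
$$
h_F(\nu)\ne0\quad\text{and}\quad0\le h_G(\nu)/h_F(\nu)\le r\qquad\text{for every nonvertex }\nu\in\mathcal S. \tag{4}
$$
If $\nu\cdot\mathbf 1>0$, this follows from homogeneity and the definition of $r$. If $\nu\cdot\mathbf 1=0$, then by Lemma 2 the vector $\nu$ has a single positive coordinate $i$. So $h_F(\nu)\ge\nu\cdot v_F(F_i)>0$, and the inequalities follow by applying the first case to $\nu+t\mathbf 1_i$ and letting $t\downarrow0$.

If $i$ and $j$ are linked, the open segment from $\mathbf 1_i$ to $\mathbf 1_j$ lies in the spectrum. Letting $\alpha\to\mathbf 1_i$ along it gives
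$$
\mathrm{KL}(G_i\|G_j)\le\mathrm{KL}(F_i\|F_j). \tag{5}
$$

**Constants.** Put $\gamma=\min_{i\ne j}\mathrm{KL}(F_i\|F_j)$ and $\kappa=m^2k^4$. Make the following choices in order.

1. Choose $\eta>0$ with $\eta(1/B+4\kappa/\gamma)\le\epsilon/4$.
2. Choose $\delta_1\in(0,1)$ such that, whenever $|\nu-\mathbf 1_i|<2\delta_1$, every maximizer $P$ of $\nu\cdot v_F$ satisfies $\|v_F(P)-v_F(F_i)\|_\infty\le\eta/8$, and likewise for $G$. This is possible by compactness, since $F_i$ is the only maximizer at $\nu=\mathbf 1_i$.
3. Using (4), choose $c_0>0$ such that $(1-r)|h_F|\ge c_0$ at all points of $\mathcal S$ whose distance from every vertex is at least $\delta_1$.
4. Put $\delta=\min\{\delta_1,c_0/(4L)\}$, and take $\rho_0$ from Lemma 4.
5. Put $\rho=\max\{\rho_0,\ L+B\sqrt m,\ 8L^2/c_0\}$ and $c=c_0/(4\sqrt m)$.

Now fix $U\in\mathcal D$ and $s\in\mathbb R^m$. Below, the constants $C$ and the meaning of "large $n$" do not depend on $U$ or $s$. For integers $a,b\ge0$ with $a+b\le2n$, let
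$$
\Phi(a,b)=T_F^aT_G^bV(e^s).
$$
We must show that $\Phi(N,0)\ge\Phi(0,n)$.

**The largest reachable kink.** Let
$$
\mathcal C^0(a,b)=\{s+av_F(P)+bv_G(Q)-t\mathbf 1:\ P,Q\text{ distributions},\ t\ge0\}.
$$
This set is closed. It is convex because $v_F(P)$ is a linear function of $P$ plus the entropy of $P$ times $\mathbf 1$, and entropy is concave. Let $\mathcal C(a,b)$ be its closed $\rho$-neighborhood. The support function of $\mathcal C(a,b)$ is infinite outside $\mathbb H$. At a unit vector $\mu\in\mathbb H$ it equals
$$
s\cdot\mu+ah_F(\mu)+bh_G(\mu)+\rho. \tag{6}
$$
Define
$$
E(a,b)=\max_{z\in\mathcal C(a,b)}\log K(z)\in[-\infty,\infty).
$$
The maximum exists because $K$ is upper semicontinuous and does not increase along $-\mathbf 1$.

Suppose $E(a,b)$ is finite, and let $z$ attain it. Then $z+t\mathbf 1\notin\mathcal C(a,b)$ for all $t>0$. Projecting $z$ onto $\mathcal C^0(a,b)$ therefore gives
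$$
z=s+av_F(P)+bv_G(Q)+\rho\nu, \tag{7}
$$
where $\nu\in\mathbb H$ is a unit outer normal, and $P$ and $Q$ maximize $\nu\cdot v_F$ and $\nu\cdot v_G$.

We also use the method of types (Cover and Thomas, 2006, Section 11.1). Group the samples of $a$ draws of $F$ and $b$ draws of $G$ by their empirical distributions $(P,Q)$. There are at most $n^C$ groups. A group has likelihood vector $\pi\exp(av_F(P)+bv_G(Q))$ for a scalar $\pi=\pi(P,Q)\in[n^{-C},1]$. Thus, for every $\psi$ that is homogeneous of degree one,
$$
T_F^aT_G^b\psi(e^s)=\sum_{(P,Q)}\psi\big(e^{z(P,Q)}\big),\qquad z(P,Q)=s+av_F(P)+bv_G(Q)+(\log\pi)\mathbf 1. \tag{8}
$$
If $a$ or $b$ is zero, fix the corresponding distribution arbitrarily.

**Step 1: a swap loses little.** For $b\ge1$,
$$
\Phi(a+1,b-1)-\Phi(a,b)\ge-n^Ce^{E(a,b)}. \tag{9}
$$
Indeed, since $T_FV\ge V$, the left side is at least $-T_F^aT_G^{b-1}(T_GV-V)(e^s)$. Expand this by (8). Each point $z(P,Q)$ in the expansion is within distance $L$ of $\mathcal C^0(a,b)$. Since $\rho\ge L+B\sqrt m$, part 2 of Lemma 3 gives (9).

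**Step 2: a short run of additions gains almost as much.** Let $n'=\lceil C_1\log n\rceil$ for a sufficiently large constant $C_1$. Then
$$
\Phi(a+n',b)-\Phi(a,b)\ge n^{-C}e^{E(a,b)}. \tag{10}
$$
We may assume that $E(a,b)$ is finite. Round $P$ and $Q$ in (7) to empirical distributions $P'$ and $Q'$, changing each probability by at most $1/a$ and $1/b$, respectively. The modulus of continuity of $p\log p$ gives $\|z(P',Q')-z\|_\infty\le C\log n$. Apply (8) to $\psi=T_F^{n'}V-V\ge0$, keep only the term $(P',Q')$, and use part 3 of Lemma 3.

**Step 3: $E$ can be increased away from ridges.** For each ordered pair of linked states $i,j$, each $g\in\Gamma_i(U)$, and each $g'\in\Gamma_j(U)$, define the *ridge function*
$$
\zeta(a,b)=s_i+g-s_j-g'+a\,\mathrm{KL}(F_i\|F_j)+b\,\mathrm{KL}(G_i\|G_j).
$$
It vanishes when the typical evidence in state $i$ just balances the stakes in states $i$ and $j$. There are at most $\kappa$ ridge functions.

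*Claim.* Let $n\ge6\rho/\eta$. Suppose that $E(a,b)$ is finite and $|\zeta(a,b)|>\eta n$ for every ridge function. Then there is $\sigma\in\{-1,1\}$ such that
$$
E\big((a,b)+\sigma d\big)\ge E(a,b)+c\qquad\text{for both }d=(1,0)\text{ and }d=(1,-1), \tag{11}
$$
whenever the left side is defined.

To prove this, write a maximizer $z$ as in (7). The ball with center $z-\rho\nu$ and radius $\rho$ lies in $\mathcal C(a,b)$. So Lemma 4 supplies $\nu'\in\mathcal S$ with $|\nu-\nu'|<\delta$.

Suppose $|\nu'-\mathbf 1_i|<\delta_1$ for some $i$. Then $\nu'_i>0$, so Lemma 4 also gives $j,g,g'$ with $|z_i+g-z_j-g'|\le\rho$. Moreover, $|\nu-\mathbf 1_i|<2\delta_1$. By (7) and the choice of $\delta_1$, the corresponding ridge function satisfies
$$
|\zeta(a,b)|\le3\rho+2(a+b)\eta/8\le\eta n,
$$
contrary to assumption.

So $\nu'$ is at distance at least $\delta_1$ from every vertex. Let $\sigma=\operatorname{sgn}h_F(\nu')$. Let $h_d=h_F$ if $d=(1,0)$, and $h_d=h_F-h_G$ if $d=(1,-1)$. By (4) and the choice of $c_0$, we have $\sigma h_d(\nu')\ge c_0$. Since $h_d$ is $2L$-Lipschitz,
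$$
\sigma h_d(\mu)\ge c_0/2-2L|\mu-\nu|\qquad\text{for all }\mu.
$$

Let $\mu\in\mathbb H$ be a unit vector. The support function of $\mathcal C(a,b)$ at $\mu$ is at least
$$
\mu\cdot(z-\rho\nu)+\rho=\mu\cdot z+\tfrac\rho2|\mu-\nu|^2.
$$
By (6), the support function of $\mathcal C((a,b)+\sigma d)$ at $\mu$ is therefore at least
$$
\mu\cdot z+\frac\rho2|\mu-\nu|^2-2L|\mu-\nu|+\frac{c_0}2
\ \ge\ \mu\cdot z-\frac{2L^2}\rho+\frac{c_0}2
\ \ge\ \mu\cdot(z+c\mathbf 1).
$$
Hence this closed convex set contains $z+c\mathbf 1$. Since $K(z+c\mathbf 1)=e^cK(z)$, (11) follows.

**Step 4: the path.** Put $\Delta=\lfloor\eta n/B\rfloor$ and $p_0=(0,n)$. At time $t$, *swap*, by setting $p_{t+1}=p_t+(1,-1)$, if all of the following hold:

- $t\ge\Delta$;
- a draw of $G$ remains;
- $|\zeta(p_t)|>2\eta n$ for every ridge function.

Otherwise *add*, by setting $p_{t+1}=p_t+(1,0)$.

By (5), each ridge function is nondecreasing along the path. It rises by at most $B$ at any step, and by at least $\gamma$ at an addition. So it lies in $[-2\eta n,2\eta n]$ at no more than $4\eta n/\gamma+1$ times. The number of additions made while a draw of $G$ remains is therefore at most
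$$
\Delta+\kappa(4\eta n/\gamma+1)\le\epsilon n/4+\kappa.
$$
Also $\Delta\le\epsilon n/4$. For large $n$, it follows that $p_N=(N,0)$, and that every swap time $\tau$ satisfies
$$
0\le\tau-\Delta\qquad\text{and}\qquad\tau+\Delta\le n+\epsilon n/2+\kappa\le N-n'.
$$

Let $E^*$ be the maximum of $E(p_t)$ over $0\le t\le N-n'$, attained at $t^*$. If $E^*=-\infty$, then by (9) no step loses value, and we are done. So assume that $E^*$ is finite.

Fix a swap time $\tau$. If $|t-\tau|<\Delta$, then every ridge function satisfies $|\zeta(p_t)|>2\eta n-B\Delta\ge\eta n$. If $E(p_t)$ is also finite, (11) gives
$$
\max\{E(p_{t-1}),E(p_{t+1})\}\ge E(p_t)+c.
$$
This has two consequences. First, $|t^*-\tau|\ge\Delta$. Second, if $E(p_\tau)$ is finite, we can start at $\tau$ and move to a better neighbor $\Delta$ times in succession. So in all cases
$$
E(p_\tau)\le E^*-c\Delta.
$$

For large $n$ we have $n'<\Delta$, so the $n'$ steps starting at $t^*$ are all additions. Apply (10) to this run and (9) to the $n$ swaps. The remaining additions do not lower $\Phi$. Therefore
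$$
\Phi(N,0)-\Phi(0,n)\ge e^{E^*}\big(n^{-C}-n^{C+1}e^{-c\Delta}\big).
$$
Since $\Delta$ grows linearly in $n$, the right side is positive for large $n$, uniformly in $U$ and $s$. This proves Proposition 5, and with it Theorem 1. ∎

## Appendix C: Proof of Theorem 2

### C.1. Part 1

The "if" direction follows from Theorem 1. For the converse, let $\alpha^0\in\Sigma(\mathcal D')\setminus\Sigma(\mathcal D)$. The union of $\Sigma(\mathcal D)$ and the vertices is closed. So for small $\epsilon>0$, the function
$$
\chi(\alpha)=\sum_i\big(e^{\alpha_i}-e^{\alpha^0_i}\big)^2-\epsilon
$$
is positive on $\Sigma(\mathcal D)$ and negative at $\alpha^0$.

Take any regular experiment $M$ with finitely many signals. On the hyperplane $\alpha\cdot\mathbf 1=1$, the function $\chi(\alpha)(H_\alpha(M)-1)$ is a finite sum of terms $\pm\prod_iv_i^{\alpha_i}$ with $v\in\mathbb R^m_{++}$. It vanishes at every vertex. Hence the vectors $v$ with a plus sign and those with a minus sign have the same sum, say $\bar v$.

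For small $t>0$, let the signals of $F$ have the following likelihood vectors:

- $tv$ for each $v$ with a plus sign;
- $t$ times each likelihood vector of $M$;
- the remainder $(1-t)\mathbf 1-t\bar v$.

Define $G$ in the same way from the vectors with a minus sign. Both experiments are regular, and
$$
H_\alpha(F)-H_\alpha(G)=t\,\chi(\alpha)\,(H_\alpha(M)-1).
$$
By Lemma 1, $H_\alpha(M)-1$ has the sign of $\max_i\alpha_i-1$. So $R_\alpha(F)-R_\alpha(G)$ has the sign of $\chi(\alpha)$. By Theorem 1, $F$ asymptotically dominates $G$ in $\mathcal D$ but not in $\mathcal D'$.

### C.2. Part 2

*Necessity.* Condition (a) follows from the definition of a witness. For (b), observe that a nontrivial problem whose only live states are $i$ and $j$ witnesses all three patterns. It suffices to obtain such a minor from a witness of any one of them.

If $W$ witnesses $(\{i,j\},\emptyset)$, contract all other states. The actions $w^i$ and $w^j$ of Lemma 2 survive, and no surviving action is optimal in both $i$ and $j$. If $W$ witnesses $(\{i\},\{j\})$, delete all other states. By Lemma 2, no action is optimal in both $i$ and $j$. The third pattern is symmetric.

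*Sufficiency.* Given a set of patterns satisfying (a) and (b), take the corresponding exclusion and detection problems. Every given pattern is then critical. The class is finite, so each of its minors is a minor of one member, and Proposition 1 describes these.

The nontrivial minors of exclusion on $I$ are the exclusion problems on sets $I'\subseteq I$. Contracting a state makes such a minor trivial only when $|I'|=2$. So its admissible critical patterns are subpatterns of $(I,\emptyset)$ or patterns of a pair within $I$.

The nontrivial minors of detection of $i$ against $J$ are the problems of detecting $i$ against sets $J'\subseteq J$. Deleting $j\in J'$ makes such a minor trivial only when $J'=\{j\}$. So its admissible critical patterns are subpatterns of $(\{i\},J)$ or patterns of a pair $\{i,j\}$ with $j\in J$.

By (a) and (b), all of these belong to the given set. ∎
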